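\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{{\mathbb R^n}}
\newcommand{\Sf}{{\mathbb S^{n-1}}}
\newcommand{\A}{\mathcal A}
\renewcommand{\L}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\frp}{(-\Delta)^s_p}

\title[A mean value formula without test functions]{The mean value formula for the fractional $p$-Laplacian\\ without test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $p\ge2$, Bucur and Squassina characterized fractional $p$-harmonic functions by an asymptotic mean value formula, understood in the viscosity sense. We show that the solutions themselves satisfy this formula, almost everywhere and in $L^2_{\rm loc}$, for every $p>1$ and $s\in(0,1)$ and in every dimension. The $L^2$ formula characterizes weak solutions, even with an arbitrary right-hand side in $L^2_{\rm loc}$. For $p\ge 2$ the formula can fail only at critical points. In general, ``almost everywhere'' cannot be replaced by ``everywhere'': for all $n\ge3$ and $p\in(1,2)$, and $s$ close to $1$, we construct a bounded solution for which the formula diverges at a point.
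\end{abstract}
\maketitle

\section{Introduction}

A continuous function is harmonic exactly when it agrees with its averages on balls. For the $p$-Laplacian this survives in asymptotic form, as shown by Manfredi, Parviainen and Rossi \cite{MPR}. Since $p$-harmonic functions need not be $C^2$, their formula is imposed on smooth functions touching the solution. Whether the solution itself satisfies it is a harder question. The answer is positive in the plane \cite{LM,AL}; see also \cite{dTL} for a different mean. Arroyo, Calder and Parviainen \cite{ACP} recently showed that it is negative for $n\ge3$ and $p>2$ close to $2$.

We study this question in the nonlocal case. Let $n\ge1$, $s\in(0,1)$, $p\in(1,\infty)$ and $J(t)=|t|^{p-2}t$. The fractional $p$-Laplacian is formally $\frp u=\lim_{r\to0^+}\L_ru$, where
\[
\L_ru(x):=\int_{|y|>r}\frac{J(u(x)-u(x+y))}{|y|^{n+sp}}\,dy .
\]
Weak solutions of $\frp u=0$ are called $(s,p)$-harmonic. Bucur and Squassina \cite{BS} introduced the quantity
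\[
\A_ru(x):=\int_{|y|>r}\frac{J(u(x)-u(x+y))}{|y|^{n+s(p-2)}(|y|^2-r^2)^s}\,dy ,
\]
which is a multiple of the difference between $u(x)$ and a weighted mean of $u$ outside $B_r(x)$. Their main theorem says that, for $p\geq2$, a function $u\in C(\Omega)\cap L^\infty(\Rn)$ solves $\frp u=0$ in the open set $\Omega$ if and only if
\begin{equation}\label{mvp}
\A_ru(x)\to0\qquad\text{as }r\to0^+
\end{equation}
in the viscosity sense. Del Teso, Medina and Ochoa \cite{dTMO} later obtained expansions of higher order with another kernel, which include $p<2$ at points where the gradient does not vanish. The expansions in both works concern smooth functions.

Our first result removes the test functions, the restriction on $p$ and the boundedness of $u$, and allows a right-hand side. We write $L^{p-1}_{sp}$ for the class of functions with $\int_\Rn|u|^{p-1}(1+|x|)^{-n-sp}dx<\infty$.

\medskip
\textbf{Main result 1.} \emph{Let $p\in(1,\infty)$, $s\in(0,1)$ and $f\in L^2_{\rm loc}(\Omega)$. Let $u\in L^{p-1}_{sp}$ belong to $W^{s,p}_{\rm loc}(\Omega)$ or to $L^\infty_{\rm loc}(\Omega)$. Then $u$ is a weak solution of $\frp u=f$ in $\Omega$ if and only if $\A_ru\to f$ in $L^2_{\rm loc}(\Omega)$.}
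\medskip

This is Theorem \ref{thmL2}, where we also prove that $\L_ru\to f$ in $L^2_{\rm loc}$. Thus weak solutions are strong solutions. The opposite implication is due to Iannizzotto, Mosconi and Squassina \cite{IMS}.

\medskip
\textbf{Main result 2.} \emph{Let $p\in(1,\infty)$, $s\in(0,1)$, and let $u$ be $(s,p)$-harmonic in $\Omega$. Then \eqref{mvp} holds at almost every point of $\Omega$. It holds locally uniformly in $\Omega$ if $sp<p-1$, or if $sp=p-1$ and $p\ge2$. If $sp>p-1$ and $p\ge2$, it holds locally uniformly in the open set $\{\nabla u\neq0\}$.}
\medskip

See Theorems \ref{thmae} and \ref{thmev}. The uniform statements for $sp\le p-1$ follow quickly from the regularity results of \cite{B1,B2,GJS}. The main case is $sp>p-1$, where those results do not in general make the integral converge. It is natural to ask whether the exceptional set is always empty. Theorem \ref{thmce} shows that it is not.

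\medskip
\textbf{Main result 3.} \emph{Let $n\ge3$ and $p\in(1,2)$. For every $s$ sufficiently close to $1$ there is $u\in L^\infty(\Rn)$, continuous and $(s,p)$-harmonic in $B_1$, such that $\A_ru(0)\to-\infty$ and $\L_ru(0)\to-\infty$ as $r\to0^+$.}
\medskip

We do not decide whether \eqref{mvp} holds at every critical point when $p>2$ and $sp>p-1$. It would suffice that $u-u(x)$ vanish to an order larger than $sp/(p-1)$ at such a point $x$. This is a fractional relative of the $C^{p'}$ conjecture, for which see \cite{LL}. For $p<2$ we do not determine all the pairs $(n,s)$ for which counterexamples exist.

The positive results rest on a sign property of the increments of $u$ along the sides of a parallelogram. It implies that two portions of the integral defining $\frp u$ cannot cancel in $L^2$, up to lower order terms. The argument is a nonlocal analogue of the $W^{1,2}$ estimate for $|\nabla u|^{p-2}\nabla u$ of Cianchi and Maz'ya \cite{CM}, and is related to the acute angle condition for sums of monotone operators \cite{Br}. The counterexample starts, like that of \cite{ACP}, from a homogeneous $p$-harmonic function with axial symmetry. We show that this function is stable under blow-up, so that a nonlocal solution can follow it through all scales.

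The paper is arranged as follows. Section \ref{sec2} contains the $L^2$ theory and the viscosity characterization for all $p>1$. Section \ref{sec3} deals with pointwise convergence and Section \ref{sec4} with the counterexample. A Poincar\'e-type inequality is proved in Appendix \ref{app}.

\section{The fractional $p$-Laplacian}\label{sec2}

\subsection{Notations}
We put $K(y)=|y|^{-n-sp}$ and $\delta_yu(x)=u(x+y)-u(x)$. A weak solution of $\frp u=f$ in $\Omega$ is a function $u\in W^{s,p}_{\rm loc}(\Omega)\cap L^{p-1}_{sp}$ such that
\begin{equation}\label{weak}
\lim_{\eps\to0}\int\varphi\,\L_\eps u\,dx=\frac12\iint J(\delta_yu)\,\delta_y\varphi\,K(y)\,dx\,dy=\int f\varphi\,dx
\end{equation}
for all $\varphi\in C_c^\infty(\Omega)$. The first equality always holds, by symmetrization. By mollification, \eqref{weak} extends to bounded $\varphi\in W^{s,p}(\Rn)$ with compact support in $\Omega$.

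For $m\ge0$ let $\psi_m(t)=(m+|t|)^{p-2}|t|$, with $\psi_0(0)=0$. This function increases with $|t|$, and changes by a bounded factor when $m$ or $t$ does. For $\xi\in\Rn\setminus\{0\}$ and $\omega\in\Sf$ let $\lambda_\xi(\omega)=1+(|\xi\cdot\omega|/|\xi|)^{p-2}$, and let $\lambda_0=1$. With constants depending only on $n$ and $p$,
\begin{equation}\label{elem}
|J(a+t)-J(a)|\asymp\psi_{|a|}(t),\quad
|J(\xi\cdot\omega+t)-J(\xi\cdot\omega)|\le C\lambda_\xi(\omega)\psi_{|\xi|}(t),\quad \int_\Sf\lambda_\xi\le C.
\end{equation}

The kernel of $\A_r$ is $w(|y|/r)K(y)$, where $w(t)=(1-t^{-2})^{-s}$ for $t>1$. Notice that
\begin{equation}\label{w}
w-1\in L^q((1,\infty),dt/t)\quad\text{for }1\le q<1/s,\qquad 0\le w(t)-1\le Ct^{-2}\quad\text{for }t\ge2.
\end{equation}
The contribution of a single sphere is measured by
\[
N(x,\rho):=\rho^{-sp}\int_\Sf\big|J(\delta_{\rho\omega}u(x))+J(\delta_{-\rho\omega}u(x))\big|\,d\omega .
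\]
If $u\in L^{p-1}_{sp}$, $\rho_0>0$ is fixed, $r<\rho_0/2$ and $x$ stays in a bounded set, then
\begin{equation}\label{AL}
|\A_ru(x)-\L_ru(x)|\le\int_r^{\rho_0}N(x,\rho)\big(w(\rho/r)-1\big)\frac{d\rho}\rho+Cr^2\big(1+|u(x)|^{p-1}\big).
\end{equation}
In Sections \ref{sec2} and \ref{sec3}, constants may depend on $u$ and $f$.

\subsection{An asymptotic expansion for weak solutions}

\begin{theorem}\label{thmL2}
Let $p\in(1,\infty)$, $s\in(0,1)$ and $f\in L^2_{\rm loc}(\Omega)$.
\begin{itemize}
\item[(i)] If $u$ is a weak solution of $\frp u=f$ in $\Omega$, then $\L_ru\to f$ and $\A_ru\to f$ in $L^2_{\rm loc}(\Omega)$.
\item[(ii)] If $u\in L^{p-1}_{sp}$ belongs to $W^{s,p}_{\rm loc}(\Omega)$ or to $L^\infty_{\rm loc}(\Omega)$, and $\A_ru\to f$ in $L^1_{\rm loc}(\Omega)$, then $u$ is a weak solution.
\end{itemize}
\end{theorem}

The statement is local, so after a translation and a dilation we may suppose $B_{10}\Subset\Omega$ and work in $B_1$. Fix $\zeta\in C_c^\infty(B_4)$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_3$. Set $\eta=\zeta^2$ and
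\[
W(x,y,z)=\zeta(x)\zeta(x+y)\zeta(x+z)\zeta(x+y+z).
\]
Since $\zeta(x)\zeta(x+y+z)-\zeta(x+y)\zeta(x+z)=\zeta\,\delta_y\delta_z\zeta-\delta_y\zeta\,\delta_z\zeta$, we have
\begin{equation}\label{W}
|W(x,y,z)-\eta(x+y)\eta(x+z)|\le C|y||z|\,1_{B_5}(x)\qquad\text{for }|y|,|z|<1.
\end{equation}
For an odd nondecreasing function $H$, define
\[
P_H(x,y,z):=\big[H(\delta_yu+\delta_y\delta_zu)-H(\delta_yu)\big]\big[J(\delta_zu+\delta_y\delta_zu)-J(\delta_zu)\big](x),\qquad P:=P_J.
\]
Both factors have the sign of $\delta_y\delta_zu(x)$, so $P_H\ge0$. On the other hand, writing $h_y=H(\delta_yu)$ and $j_z=J(\delta_zu)$, oddness gives
\[
P_H(x,y,z)=(h_yj_z)(x)+(h_{-y}j_z)(x+y)+(h_yj_{-z})(x+z)+(h_{-y}j_{-z})(x+y+z).
\]
The weight $W$ is symmetric in the four vertices. Translating each term, we find
\begin{equation}\label{four}
\int WP_H\,dx=\sum_{y'=\pm y}\ \sum_{z'=\pm z}\int W(x,y',z')\,H(\delta_{y'}u)\,J(\delta_{z'}u)\,dx .
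\end{equation}

Let now $u$ be a weak solution. For $0<\eps<r\le1$ set
\begin{gather*}
F_{\eps,r}(x)=\int_{\eps<|z|<r}J(\delta_zu)\,\eta(x+z)K(z)\,dz,\qquad
G_r=1_{B_5}\int_{|z|<r}|\delta_zu|^{p-1}|z|K(z)\,dz,\\
F=\eta\,(\L_1u-f)+\int_{|z|<1}J(\delta_zu)\,\delta_z\eta\,K(z)\,dz .
\end{gather*}
By H\"older's inequality $G_1\in L^{p/(p-1)}$, and
\begin{equation}\label{Fb}
|F|\le C\big(1+|f|+|u|^{p-1}+G_1\big)1_{B_5}.
\end{equation}
Moreover $F_{\eps,1}=\eta(\L_1u-\L_\eps u)+\int_{\eps<|z|<1}J(\delta_zu)\delta_z\eta\,K\,dz$. Hence, by \eqref{weak},
\begin{equation}\label{Fconv}
\lim_{\eps\to0}\int F_{\eps,1}\varphi=\int F\varphi\qquad\text{for every bounded }\varphi\in W^{s,p}(\Rn).
\end{equation}

\begin{lemma}\label{basic}
Let $H(t)=|t|^{q-1}t$ with $q>0$, let $|y|<1$, and suppose that $(|F|+G_1)|H(\delta_{\pm y}u)|$ are integrable. Then
\[
\int_{|z|<1}\int WP_H\,dx\,K(z)\,dz\le\sum_{y'=\pm y}\int\Big(2F\,H(\delta_{y'}u)\,\eta(x+y')+C|y|\,|H(\delta_{y'}u)|\,G_1\Big)dx .
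\]
\end{lemma}

\begin{proof}
First replace $H$ by $H_k(t)=\operatorname{sgn}(t)\min\{|t|^q,k|t|,k\}$, which is odd, nondecreasing, bounded and Lipschitz. Integrate \eqref{four} against $K(z)$ over $\eps<|z|<1$ and use \eqref{W}. This gives the inequality with $\eps<|z|<1$ on the left and with $F_{\eps,1}$ in place of $F$. The functions $H_k(\delta_{y'}u)\eta(\cdot+y')$ are admissible in \eqref{Fconv}, so we can let $\eps\to0$. Finally let $k\to\infty$, using Fatou's lemma on the left and dominated convergence on the right.
\end{proof}

To take $H=J$ we need more integrability when $p>2$. We obtain it by the iteration on second differences of Brasco, Lindgren and Schikorra \cite{BLS}.

\begin{lemma}\label{integr}
We have $|u|^{p-1}\in L^2_{\rm loc}(\Omega)$, $F\in L^2$ and $\|G_r\|_2\le Cr^{1-s}$.
\end{lemma}

\begin{proof}
Call $m\ge p$ good if $\chi u\in B^s_{m,\infty}(\Rn)$ for all $\chi\in C_c^\infty(\Omega)$, that is, $\chi u\in L^m$ and $\|\delta_y(\chi u)\|_m\le C|y|^s$. The exponent $p$ is good. If $m$ is good, Minkowski's inequality gives $\|G_r\|_{m/(p-1)}\le Cr^{1-s}$. By \eqref{Fb} it is therefore enough to find a good $m\ge2p-2$.

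Let $m<2p-2$ be good, so that $p>2$. Then $F,G_1\in L^{m/(p-1)}$. We apply Lemma \ref{basic} with $q=m-p+1\ge1$. Here $P_H\ge c|\delta_y\delta_zu|^m$, and $m/q$ is conjugate to $m/(p-1)$. Thus
\[
\int_{|z|<1}\|\delta_y\delta_zu\|_{L^m(B_1)}^mK(z)\,dz\le C|y|^{sq}.
\]
For $|y|<1/4$, we average the identity $\delta_y\delta_yu=\delta_y\delta_zu+(\delta_y\delta_{y-z}u)(\cdot+z)$ over $|z|<|y|$ and get
\[
\|\delta_y\delta_yu\|^m_{L^m(B_{1/2})}\le C|y|^{sp+sq}=C|y|^{s(m+1)}.
\]
The same argument applies near every point of $\Omega$. By the discrete Leibniz rule and the description of Besov spaces by second differences, $\chi u\in B^{s+s/m}_{m,\infty}$. This space embeds in $B^s_{\tilde m,\infty}$ with $\tilde m=mn/(n-s)$. So $\tilde m$ is good, and finitely many steps suffice.
\end{proof}

We can now bound the quantity
\[
E(r):=\int_{|y|<r}\int_{|z|<r}\int WP\,dx\,K(z)K(y)\,dz\,dy .
\]
We write $E_{\eps,r}$ for the same integral restricted to $|y|,|z|>\eps$.

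\begin{proposition}\label{energy}
We have $E(1)<\infty$, and hence $E(r)\to0$ as $r\to0$. Moreover $\|F_{\eps,r}\|_2\le C$, and $\L_ru\to f$ in $L^2(B_1)$.
\end{proposition}

\begin{proof}
Take $H=J$. Integrating \eqref{four} in $y$ and $z$ over the annulus, and using \eqref{W}, we obtain
\begin{equation}\label{E1}
\big|E_{\eps,r}-4\|F_{\eps,r}\|_2^2\big|\le C\|G_r\|_2^2\le Cr^{2-2s}.
\end{equation}
Next integrate Lemma \ref{basic} against $K(y)$ over $\eps<|y|<r$. Since $P\ge0$, we may discard the values of $z$ outside the annulus, so
\begin{equation}\label{E2}
E_{\eps,r}\le4\int FF_{\eps,r}+C\|G_r\|_2\|G_1\|_2\le 4\int FF_{\eps,r}+Cr^{1-s}.
\end{equation}
By Lemma \ref{integr}, $F_{\eps,r}\in L^2$. The two estimates give $\|F_{\eps,r}\|_2^2\le\|F\|_2\|F_{\eps,r}\|_2+C$. Hence $\|F_{\eps,r}\|_2\le C$ and $E(1)<\infty$. Then \eqref{E1} shows that $\sup_{\eps<r}\|F_{\eps,r}\|_2\to0$ as $r\to0$. In $B_1$ we have $F_{\eps,r}=\L_ru-\L_\eps u$. So $\L_ru$ converges in $L^2(B_1)$, and the limit is $f$ by \eqref{weak}.
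\end{proof}

The kernel of $\A_r$ is unbounded near $|y|=r$, so we also need an estimate on each sphere. For a ball $B$, let $\Pi(B)$ be the set of $(x,y,z)$ such that $x$, $x+y$, $x+z$ and $x+y+z$ lie in $B$.

\begin{lemma}\label{sphere}
Let $B$ be a ball of radius $r\le1/4$ centered in $B_1$, and let $E_B=\int_{\Pi(2B)}P\,K(y)K(z)$. There is $\xi_B\in\Rn$ such that
\begin{equation}\label{sph}
\int_\Sf\big\|J(\delta_{\rho\omega}u)-J(\rho\,\xi_B\cdot\omega)\big\|_{L^2(B)}\,d\omega\le Cr^{sp}E_B^{1/2}\qquad\text{for all }\rho\in[r/2,r].
\end{equation}
Moreover, $\|N(\cdot,r)\|_{L^2(B_1)}^2\le CE(4r)$.
\end{lemma}

\begin{proof}
Proposition \ref{poinc}, rescaled to $2B$, gives an affine function $\ell$, with gradient $\xi_B$, such that $g=\psi_{r|\xi_B|}(u-\ell)$ satisfies
\[
\int_{2B}g^2\le Cr^{-2n}\int_{\Pi(2B)}P\le Cr^{2sp}E_B .
\]
By \eqref{elem}, for $x\in B$,
\[
|J(\delta_{\rho\omega}u(x))-J(\rho\,\xi_B\cdot\omega)|\le C\lambda_{\xi_B}(\omega)\big(g(x)+g(x+\rho\omega)\big),
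\]
and \eqref{sph} follows. Since $J(\rho\,\xi_B\cdot\omega)$ is odd in $\omega$, Minkowski's inequality gives $\|N(\cdot,r)\|^2_{L^2(B)}\le CE_B$. For any family of such balls with bounded overlap we have
\begin{equation}\label{sumE}
\sum_BE_B\le CE(4r).
\end{equation}
Covering $B_1$ by such a family, we conclude.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmL2}]
(i) By \eqref{AL} and Lemmas \ref{integr} and \ref{sphere},
\[
\|\A_ru-\L_ru\|_{L^2(B_1)}\le C\int_1^{1/(4r)}E(4rt)^{1/2}\big(w(t)-1\big)\frac{dt}t+Cr^2 .
\]
This tends to zero by \eqref{w} and dominated convergence. Proposition \ref{energy} completes the proof.

(ii) Let $K_r(y)=w(|y|/r)K(y)1_{\{|y|>r\}}$. For bounded $\varphi$ with compact support,
\begin{equation}\label{sym}
\int\varphi\,\A_ru=\frac12\iint J(\delta_yu)\,\delta_y\varphi\,K_r(y)\,dx\,dy .
\end{equation}
Suppose first that $|u|\le M$ in $B_6$, and take $\varphi=u\zeta^p$. For $|y|<1$, Young's inequality gives the usual Caccioppoli bound
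\begin{equation}\label{cacc}
J(\delta_yu)\,\delta_y(u\zeta^p)\ge\tfrac12|\delta_yu|^p\max\{\zeta(x),\zeta(x+y)\}^p-C(p)M^p|\delta_y\zeta|^p .
\end{equation}
As $r\to0$, the left side of \eqref{sym}, the contribution of $|y|>1$ to its right side, and $\int_{|y|<1}|y|^pK_r$ all stay bounded. By Fatou's lemma $\int_{B_3}\int_{|y|<1}|\delta_yu|^pK<\infty$. Thus $u\in W^{s,p}_{\rm loc}(\Omega)$ in both cases.

Consequently $\|\delta_yu\|_{L^p(B_5)}\le C|y|^s$ for $|y|<1$. For $\varphi\in C_c^\infty(B_1)$, \eqref{sym} and its analogue for $\L_r$ yield
\[
\Big|\int\varphi\,(\A_ru-\L_ru)\Big|\le C\int_1^\infty\min\{rt,1\}^{1-s}\big(w(t)-1\big)\frac{dt}t\to0 .
\]
This proves \eqref{weak}.
\end{proof}

\subsection{Viscosity setting}
The following criterion is used here and in Section \ref{sec3}.

\begin{lemma}\label{crit}
Let $u\in L^{p-1}_{sp}$ and $q=2/(1-s)$. If $\int_0^{\rho_0}(N+N^q)(x,\rho)\,d\rho/\rho<\infty$ for some $\rho_0>0$, then $\L_ru(x)$ and $\A_ru(x)$ tend to the same finite limit. The convergence is uniform on any bounded set on which $u$ is bounded and $N(x,\rho)\le C\rho^\gamma$ for $\rho<\rho_0$, with $\gamma>0$.
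\end{lemma}

\begin{proof}
We have $|\L_\eps u(x)-\L_ru(x)|\le\int_\eps^rN\,d\rho/\rho$, so $\L_ru(x)$ converges. The conjugate exponent of $q$ is less than $1/s$. By \eqref{w}, \eqref{AL} and H\"older's inequality,
\[
\limsup_{r\to0}|\A_ru(x)-\L_ru(x)|\le C\Big(\int_0^{\rho_0}N^q\,\frac{d\rho}\rho\Big)^{1/q}.
\]
Now let $\rho_0\to0$. The same bounds give the uniform statement.
\end{proof}

A test function for $u$ at $x$ equals $u$ outside a ball centered at $x$, and inside the ball it equals a $C^2$ function $\varphi$ touching $u$ at $x$. We use the admissible test functions of \cite[Definition 3]{KKL}. If $p>2/(2-s)$, every $\varphi$ is admissible. For all $p$, the condition $\nabla\varphi(x)\ne0$ implies admissibility, and an admissible $\varphi$ with $\nabla\varphi(x)=0$ satisfies $|\delta_y\varphi(x)|\le C|y|^\gamma$ for some $\gamma>sp/(p-1)$. By \cite[Theorem 1.2]{KKL}, a function in $C(\Omega)\cap L^{p-1}_{sp}$ is $(s,p)$-harmonic if and only if it is a viscosity solution.

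We say that \eqref{mvp} holds in the viscosity sense if $\liminf_{r\to0}\A_rv(x)\ge0$ for all admissible $v$ touching from below, and $\limsup_{r\to0}\A_rv(x)\le0$ for all those touching from above. For $p\ge2$ and bounded $u$, the equivalence of (a) and (b) below is the theorem of \cite{BS}.

\begin{theorem}
Let $p\in(1,\infty)$, $s\in(0,1)$ and $u\in C(\Omega)\cap L^{p-1}_{sp}$. The following are equivalent:
\begin{itemize}
\item[(a)] $u$ is $(s,p)$-harmonic in $\Omega$;
\item[(b)] \eqref{mvp} holds in the viscosity sense in $\Omega$;
\item[(c)] \eqref{mvp} holds in $L^2_{\rm loc}(\Omega)$.
\end{itemize}
They are satisfied if \eqref{mvp} holds at every point of $\Omega$.
\end{theorem}

\begin{proof}
Theorem \ref{thmL2} shows that (a) and (c) are equivalent. For an admissible $v$, the associated $N(x,\rho)$ is $O(\rho^{p-sp})$ if $\nabla\varphi(x)\ne0$, by \eqref{elem}, and is $O(\rho^{\gamma(p-1)-sp})$ otherwise. By Lemma \ref{crit}, $\A_rv(x)\to\frp v(x)$, so (a) and (b) are equivalent. Finally, $\A_rv(x)\ge\A_ru(x)$ if $v$ touches from below, and the reverse inequality holds if $v$ touches from above.
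\end{proof}

\section{Pointwise setting}\label{sec3}

In this section $u$ is $(s,p)$-harmonic in $\Omega$, and
\[
\kappa:=sp-p+1<1 .
\]
The function $u$ has a representative that is continuous in $\Omega$ \cite{DKP}, and we always use it. We need three known results.
\begin{itemize}
\item[(R1)] $u\in C^{0,\gamma}_{\rm loc}(\Omega)$ for every $\gamma\in(0,1)$ with $\gamma(p-2)<sp$. See \cite{B1} for $p\ge2$ and \cite{B2} for $p\le2$; for $n=1$, add a dummy variable.
\item[(R2)] If $\kappa>0$, then $u$ is locally Lipschitz and, for $B_{2r}(x)\Subset\Omega$,
\[
\big(r\|\nabla u\|_{L^\infty(B_r(x))}\big)^{p-1}\le C\sup_{|y|\le2r}|\delta_yu(x)|^{p-1}+Cr^{sp}\int_{|y|>2r}|\delta_yu(x)|^{p-1}K(y)\,dy .
\]
This is \cite[Theorem 2.1]{BT}, rescaled and applied to $u-u(x)$.
\item[(R3)] If $2\le p<2/(1-s)$, and in particular if $p\ge2$ and $\kappa\ge0$, then $u\in C^{1,\alpha}_{\rm loc}(\Omega)$ for some $\alpha>0$ \cite[Theorem 1.1]{GJS}.
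\end{itemize}

\subsection{The formula at almost every point}
We keep the normalization of Section \ref{sec2}, with $f=0$.

\begin{lemma}\label{rate}
There is $\gamma_0>0$ such that $E(r)\le Cr^{2\gamma_0}$.
\end{lemma}

\begin{proof}
We first check that $F$ is H\"older continuous. By (R1), $u\in C^{0,s}(B_8)$. In
\[
\L_1u(x)=\int_{|x'-x|>1}J(u(x)-u(x'))K(x-x')\,dx'
\]
we use the bound $|J(a-c)-J(b-c)|\le C|a-b|^{\min\{1,p-1\}}(1+|c|)^{p-1}$ for bounded $a,b$, the smoothness of $K$, and the boundedness of $u$ near the sphere $|x'-x|=1$. These show that $\L_1u$ is H\"older continuous in $B_4$. Next, the increment of $J(\delta_zu)\delta_z\eta$ between $x$ and $x+h$ is at most $C\min\{|z|^{sp+1-s},|h|^{s\min\{1,p-1\}}\}$. Its integral against $K(z)$ is bounded by a positive power of $|h|$. So $F\in C^{0,\gamma}(\Rn)$ for some $\gamma>0$.

For $\varphi\in C^1_c(\Rn)$, symmetrization gives
\[
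\Big|\int\varphi F_{\eps,r}\Big|=\frac12\Big|\iint_{\eps<|z|<r}J(\delta_zu)\big[\eta(x+z)\varphi(x)-\eta(x)\varphi(x+z)\big]K\Big|\le C\|\varphi\|_{C^1}r^{1-s}.
\]
Let $\varphi$ be the mollification of $F$ at scale $d=r^{(1-s)/2}$. Since $\|F_{\eps,r}\|_2\le C$, we get $|\int FF_{\eps,r}|\le Cd^\gamma+Cd$. Now use \eqref{E2}.
\end{proof}

\begin{theorem}\label{thmae}
For all $p\in(1,\infty)$ and $s\in(0,1)$, we have $\A_ru(x)\to0$ and $\L_ru(x)\to0$ at almost every $x\in\Omega$.
\end{theorem}

\begin{proof}
By Lemmas \ref{sphere} and \ref{rate}, $\int_0^{1/4}N(x,\rho)\rho^{-\gamma_0/2}\,d\rho/\rho<\infty$ for almost every $x\in B_1$. We claim that, for almost every $x\in B_{1/2}$,
\begin{equation}\label{claim}
N(x,\rho)=O(\rho^{-\eps})\quad\text{as }\rho\to0,\qquad\text{for every }\eps>0 .
\end{equation}
Given this, Lemma \ref{crit} applies almost everywhere, and the limit is zero by Theorem \ref{thmL2}. If $\kappa\le0$, then \eqref{claim} follows from (R1). So let $\kappa>0$. Then $u$ is locally Lipschitz, and we consider two kinds of points.

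\smallskip
\emph{Critical points.} Let $x$ be a density point of $\{\nabla u=0\}$. Morrey's inequality gives
\[
\sup_{|y|\le r}|\delta_yu(x)|\le Cr\Big(r^{-n}\int_{B_r(x)}|\nabla u|^{2n}\Big)^{1/(2n)}\le o(1)\,r\|\nabla u\|_{L^\infty(B_r(x))}.
\]
Put $a_k=2^{ksp}\sup_{|y|\le2^{-k}}|\delta_yu(x)|^{p-1}$ and $S_k=1+\sum_{0\le j<k}a_j$. By (R2) with $r=2^{-k}$, we get $a_k\le o(1)S_k$. Thus $S_{k+1}/S_k\to1$, and $a_k=O(2^{\eps k})$ for every $\eps>0$. This implies \eqref{claim}.

\smallskip
\emph{Noncritical points.} Define
\[
\sigma(\xi)=\int_\Sf J(\xi\cdot\omega)\,\omega\,d\omega=c_{n,p}|\xi|^{p-2}\xi,\qquad
\sigma_r(x)=r^{1-p}\int_\Sf J(\delta_{r\omega}u(x))\,\omega\,d\omega .
\]
By \eqref{sph}, both $\sigma_r$ and $\sigma_{r/2}$ are within $Cr^\kappa E_B^{1/2}$ of $\sigma(\xi_B)$ in $L^2(B)$. Hence $\|\sigma_r-\sigma_{r/2}\|_{L^2(B_1)}\le Cr^{\kappa+\gamma_0}$, by \eqref{sumE} and Lemma \ref{rate}. Since $\sigma_r\to\sigma(\nabla u)$ almost everywhere, summing over dyadic scales gives $\|\sigma_r-\sigma(\nabla u)\|_{L^2(B_1)}\le Cr^{\kappa+\gamma_0}$.

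For each $r=2^{-k}\le1/4$, choose balls $B\subset B_1$ of radius $r$, with bounded overlap, such that the concentric balls $\frac12B$ cover $B_{1/2}$. The functions $g_B=|\sigma(\nabla u)-\sigma(\xi_B)|$ then satisfy $\sum_B\|g_B\|_{L^2(B)}^2\le Cr^{2\kappa+2\gamma_0}$. Set
\[
M_r(x)=\sum_B1_{\frac12B}(x)\Big(g_B(x)+\frac1r\int_\Sf\lambda_{\xi_B}(\omega)\int_0^{r/2}g_B(x+t\omega)\,dt\,d\omega\Big).
\]
By Minkowski's inequality, $\|M_r\|_2\le Cr^{\kappa+\gamma_0}$. So $M_r(x)=o(r^\kappa)$ along $r=2^{-k}$, for almost every $x$.

Fix such an $x\in B_{1/2}$ with $\nabla u(x)\ne0$, and for each $r$ choose $B$ with $x\in\frac12B$. Then $g_B(x)\to0$, so $\xi_B\to\nabla u(x)$. Recall that $|\sigma(\xi)-\sigma(\xi')|\asymp(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|$ and that $\nabla u$ is bounded. For small $r$ we therefore have $|\nabla u-\xi_B|\le C_xg_B$ almost everywhere in $B$. For $\rho\in[r/4,r/2]$ and almost every $\omega$, it follows that
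\[
\Big|\frac{\delta_{\rho\omega}u(x)}\rho-\xi_B\cdot\omega\Big|\le\frac{C_x}r\int_0^{r/2}g_B(x+t\omega)\,dt .
\]
The left side is bounded, and $\psi_{|\xi_B|}(t)\le C_x|t|$ for bounded $t$. So \eqref{elem} gives $N(x,\rho)\le C_xr^{-\kappa}M_r(x)\to0$. This proves \eqref{claim}.
\end{proof}

\subsection{The formula at every point}

\begin{theorem}\label{thmev}
If $sp<p-1$, or if $sp=p-1$ and $p\ge2$, then $\A_ru\to0$ locally uniformly in $\Omega$. If $sp>p-1$ and $p\ge2$, then $\A_ru\to0$ locally uniformly in $\{x\in\Omega:\nabla u(x)\ne0\}$.
\end{theorem}

\begin{proof}
It suffices to bound $N(x,\rho)$ by a positive power of $\rho$, locally uniformly in $x$. Indeed, by Lemma \ref{crit} the limit is then a continuous function, and it vanishes by Theorem \ref{thmL2}.

If $\kappa<0$, (R1) holds with some $\gamma>sp/(p-1)$, and $N\le C\rho^{\gamma(p-1)-sp}$. If $p\ge2$ and $u$ is $C^{1,\gamma}$ near a point, then $N\le C\rho^{\gamma-\kappa}$ there. Hence (R3) settles the case $\kappa=0$.

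It remains to take $p\geq2$, $0<\kappa<\gamma<1$ and $\xi:=\nabla u(0)\ne0$, and to show that $u$ is $C^{1,\gamma}$ near $0$. We use a perturbation argument of Cordes--Nirenberg type.

\smallskip
\emph{Step 1: a linear estimate.} Let $\nu=1+\kappa\in(1,2)$, $a_0(y)=J'(\xi\cdot y/|y|)$ and $d\mu=\frac12|y|^{-n-\nu}dx\,dy$. Define $\langle LV,\varphi\rangle=\iint a_0\,\delta_yV\,\delta_y\varphi\,d\mu$. The symbol of $L$ is homogeneous of degree $\nu$ and positive away from the origin. Let $\Gamma_t$ be its heat kernel. Separating the jumps with $|y|<1$ from the others, we see that $\Gamma_1$ is the convolution of a Schwartz function with a probability measure. By scaling, $\|\nabla\Gamma_t\|_1\le Ct^{-1/\nu}$.

Suppose that $V$ is Lipschitz with compact support, and that for all smooth $\varphi\in W^{1,1}(\Rn)$
\begin{equation}\label{linh}
|\langle LV,\varphi\rangle|\le A\Big(\|\varphi\|_1+\iint|y|^\gamma|\delta_y\varphi|\,d\mu\Big).
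\end{equation}
We claim that the H\"older seminorm of $V$ satisfies
\begin{equation}\label{linc}
[V]_\gamma\le C_1\big(\|V\|_\infty+A\big),\qquad C_1=C_1(n,s,p,\gamma,\xi).
\end{equation}
Take $\varphi=\Gamma_t(x-\cdot)$ with $t\le1$. Since $\gamma<\nu<1+\gamma$, we get $\|\partial_t\Gamma_t*V\|_\infty\le CAt^{\gamma/\nu-1}$. Therefore
\[
\|V-\Gamma_t*V\|_\infty\le CAt^{\gamma/\nu},\qquad\|\nabla(\Gamma_t*V-\Gamma_{2t}*V)\|_\infty\le CAt^{(\gamma-1)/\nu}.
\]
Summing the second bound over dyadic times gives $\|\nabla\Gamma_t*V\|_\infty\le C(\|V\|_\infty+A)t^{(\gamma-1)/\nu}$. Estimating $|V(x)-V(x')|$ with $t=|x-x'|^\nu$, we obtain \eqref{linc}.

\smallskip
\emph{Step 2: difference quotients.} For $0<|h|<R$, let $v=\delta_hu/|h|$ and
\[
a(x,y)=\int_0^1J'\Big(\frac{(1-t)\delta_yu(x)+t\,\delta_yu(x+h)}{|y|}\Big)dt .
\]
By (R3) and the continuity of $J'$, we can fix $R<1$ so small that $B_{5R}\Subset\Omega$ and $|a-a_0|\le1/(2C_1)$ for $x\in B_{2R}$ and $|y|<R$. From now on constants may depend on $R$, but not on $h$. We have $|v|\le C$ in $B_{3R}$. Arguing as in Lemma \ref{rate}, $\L_Ru$ is Lipschitz in $B_{2R}$. Subtracting \eqref{weak} from its translate, we find
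\begin{equation}\label{dq}
\Big|\iint_{|y|<R}a\,\delta_yv\,\delta_y\phi\,d\mu\Big|=\Big|\int\phi\,\frac{\delta_h\L_Ru}{|h|}\Big|\le C\|\phi\|_1\qquad\text{for }\phi\in C_c^\infty(B_R).
\end{equation}

Take $\chi\in C_c^\infty(B_R)$ with $0\le\chi\le1$ and $\chi=1$ in $B_{R/2}$, and an integer $k$ with $\gamma(1-1/k)>\kappa$. The function $V=\chi^kv$ is Lipschitz, and
\[
\delta_yV\,\delta_y\varphi=\delta_yv\,\delta_y(\chi^k\varphi)+v\,\delta_y(\chi^k)\,\delta_y\varphi-\varphi\,\delta_y(\chi^k)\,\delta_yv .
\]
Let $\bar\chi=\max\{\chi(x),\chi(x+y)\}$ and $|y|<R$. Then $\bar\chi^k|\delta_yv|\le([V]_\gamma+C)|y|^\gamma$, so
\[
|\delta_y(\chi^k)\,\delta_yv|\le C|y|\,\bar\chi^{k-1}|\delta_yv|\le C(1+[V]_\gamma)^{1-1/k}|y|^{1+\gamma(1-1/k)} .
\]
The last power of $|y|$ is integrable against $|y|^{-n-\nu}$ near the origin.

In $\langle LV,\varphi\rangle$, the region $|y|>R$ contributes at most $C\|\varphi\|_1$. In the region $|y|<R$ we write $a_0=(a_0-a)+a$, and we use the last two displays and \eqref{dq} for the term with $a$. This proves \eqref{linh} with
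\[
A=\frac{[V]_\gamma}{2C_1}+C(1+[V]_\gamma)^{1-1/k}.
\]
Since $[V]_\gamma$ is finite, \eqref{linc} bounds it independently of $h$. Hence $u\in C^{1,\gamma}(B_{R/2})$.
\end{proof}

\section{Asymptotics as $s\to1^-$ and a counterexample}\label{sec4}

Throughout this section $n\ge3$, $1<p<2$ and $p'=p/(p-1)$. We call a function of $x=(x',x_n)$ \emph{symmetric} if it depends only on $|x'|$ and $|x_n|$. We denote by $\theta$ the angle between $x$ and the positive $x_n$-axis.

\subsection{A homogeneous $p$-harmonic function}
Axially symmetric homogeneous $p$-harmonic functions with an isolated critical point were constructed by Kauranen and Siltakoski \cite{KS} and in \cite{ACP}. The reduction to an ordinary differential equation goes back to Krol'. We give a construction because we need the bound on the degree and the sign in \eqref{sign}.

\begin{proposition}\label{profile}
There is a symmetric $p$-harmonic function $U$ in $\Rn$, homogeneous of some degree $\beta\in(1,p')$, with the following properties. Outside the origin, $U$ is smooth and $\nabla U\ne0$. On the unit sphere, $U$ vanishes for exactly one $\theta\in[0,\pi/2]$. Moreover,
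\begin{equation}\label{sign}
\int_\Sf J(U(\omega))\,d\omega>0 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: shooting.} Let $D(t)=\cos^2t+(p-1)\sin^2t\in[p-1,1]$. For $a\ge0$ consider
\begin{equation}\label{ode}
D(\theta+g)\,g'=a-(n-2)\cos(\theta+g)\frac{\sin g}{\sin\theta},\qquad g(0)=0 .
\end{equation}
The equation has the form $\theta g'=\Psi(\theta,g,a)$, with $\Psi$ analytic, $\Psi(0,0,a)=0$ and $\partial_g\Psi(0,0,a)=2-n<0$. By the Briot--Bouquet theorem it has a unique solution analytic at $0$, which depends continuously on $a$. This solution is odd, satisfies $g'(0)=a/(n-1)$, and extends to $[0,\pi)$. For $a=0$ it vanishes identically. For $a>0$ it is positive in $(0,\pi)$, since $g'>0$ at any zero.

The increasing function $g_0=\arctan(\tan\theta/(n-1))$, with $g_0(\pi/2)=\pi/2$, solves \eqref{ode} with $a=1$ and with $D$ replaced by $1$. For $a\ge1$ it is therefore a strict subsolution of \eqref{ode} in $(0,\pi/2)$. If $a>1$, then $g>g_0$ near $0$, and hence in $(0,\pi/2]$. By continuity, $g\ge g_0$ for $a=1$. Strictness excludes contact in $(0,\pi/2)$, and then Gronwall's inequality gives $g(\pi/2)>\pi/2$ for $a=1$. So we can fix $a\in(0,1)$ with $g(\pi/2)=\pi/2$. By uniqueness, $g(\pi-\theta)=\pi-g(\theta)$.

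The function $t=\theta+g$ solves
\begin{equation}\label{odet}
D(t)\,t'=D(t)+a+(n-2)\cos^2t-(n-2)\sin t\cos t\cot\theta .
\end{equation}
Thus $t'>0$ whenever $t\in\frac\pi2\mathbb Z$, which forces $0<t<\pi$ in $(0,\pi/2)$. On $(0,\pi/2]$, \eqref{odet} also shows that $t'>0$ where $t\ge\pi/2$. At a first zero of $t'$ we would then have $t<\pi/2$ and $Dt''=(n-2)\sin t\cos t/\sin^2\theta>0$, which is impossible. So $t$ is an increasing diffeomorphism of $[0,\pi/2]$ onto $[0,\pi]$. In particular $\sin g>0$ in $(0,\pi/2]$.

\smallskip
\emph{Step 2: the function $U$.} Put $\alpha=a/(p-1)$ and $\beta=1+\alpha\in(1,p')$. Define $R>0$ by $R(0)=1$ and
\[
\frac{R'}R=(g'-\alpha)\tan t=\frac{\sin t}{D(t)}\Big(\alpha(p-2)\cos t-(n-2)\frac{\sin g}{\sin\theta}\Big).
\]
The functions $R$ and $\cos t$ are smooth, and even about $0$ and $\pi/2$. Hence $U=\beta^{-1}|x|^\beta R\cos t$ is symmetric, smooth outside the origin, and of class $C^1(\Rn)$. Since $(R\cos t)'=-\beta R\sin t$, we have
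\[
\nabla U=|x|^\alpha R\,(\cos t\,e_r-\sin t\,e_\theta).
\]
Let $\Phi=R^{p-1}\sin t\,\sin^{n-2}\theta$. Outside the origin, the equation $\Delta_pU=0$ is equivalent to
\begin{equation}\label{flux}
\Phi'=(a+n-1)R^{p-1}\cos t\,\sin^{n-2}\theta .
\end{equation}
This identity holds because, by the definition of $R$ and by \eqref{odet},
\[
\frac{\Phi'\cos t}{R^{p-1}\sin^{n-2}\theta}=D(t)g'-a\sin^2t+\cos^2t+(n-2)\sin t\cos t\cot\theta=(a+n-1)\cos^2t .
\]
As $\nabla U$ is continuous, $U$ is a weak solution in all of $\Rn$.

\smallskip
\emph{Step 3: the sign.} We regard $\Phi$ as a function of $t\in[0,\pi]$. By \eqref{flux},
\[
\frac{d}{dt}\log\Phi=(a+n-1)\frac{\cot t}{t'} .
\]
Since $\sin g>0$, \eqref{ode} shows that $t'<1+a/D(t)$ for $0<t<\pi/2$, and that $t'>1+a/D(t)$ for $\pi/2<t<\pi$. Also $D(\pi-t)=D(t)$. Integrating from $\pi/2$ in both directions, we obtain
\[
\Theta(t):=\Phi(t)-\Phi(\pi-t)<0\qquad\text{for }0<t<\pi/2 .
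\]
The function $\Theta$ is smooth and vanishes at $0$ and at $\pi/2$. By \eqref{flux}, the integral in \eqref{sign} is a positive multiple of
\[
\int_0^\pi|\cos t|^{p-2}\,d\Phi=\int_0^{\pi/2}(\cos t)^{p-2}\,d\Theta=-(2-p)\int_0^{\pi/2}\Theta(t)(\cos t)^{p-3}\sin t\,dt>0 .\qedhere
\]
\end{proof}

\begin{remark}
Since $\beta<p'$, we have $r^{-p}\int_\Sf J(U(r\omega)-U(0))\,d\omega\to+\infty$ as $r\to0$. So the local mean value formula of \cite{BS,dTL} also fails pointwise, for every $n\ge3$ and $p\in(1,2)$.
\end{remark}

\subsection{Stability under blow-up}
Let $\mathbb A(\xi)$ be the Jacobian matrix of the map $\xi\mapsto|\xi|^{p-2}\xi$.

\begin{lemma}\label{linear}
There are $\beta_2>\beta$ and $C_0\ge1$ with the following property. Let $\phi$ be a symmetric solution of $\operatorname{div}(\mathbb A(\nabla U)\nabla\phi)=0$ in $B_1\setminus\{0\}$ with $|\phi|\le1$. Suppose that
\begin{equation}\label{noflux}
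\int\mathbb A(\nabla U)\nabla\phi\cdot\nabla\chi=0\qquad\text{for all }\chi\in C_c^\infty(B_1)\text{ constant near }0 .
\end{equation}
Then $|\phi-c_0-c_1U|\le C_0|x|^{\beta_2}$ in $B_1\setminus\{0\}$, for some constants with $|c_0|,|c_1|\le C_0$.
\end{lemma}

\begin{proof}
Let $l=\log|x|$, $c=n-2+\alpha(p-2)$ and $d\varsigma=\sin^{n-2}\theta\,d\theta$. On symmetric functions, the quadratic form of the equation is a multiple of
\[
\iint e^{cl}\big(b_{11}\phi_l^2+2b_{12}\phi_l\phi_\theta+b_{22}\phi_\theta^2\big)\,d\varsigma\,dl .
\]
Here $(b_{ij})=R^{p-2}(I+(p-2)\mathbf v\otimes\mathbf v)$ with $\mathbf v=(\cos t,-\sin t)$. This matrix is positive definite and depends only on $\theta$. Let $h'=-b_{12}/b_{22}$. Since $b_{12}$ is odd about $0$ and $\pi/2$, $h$ is a smooth symmetric function on the sphere. In the variables $\tau=l+h(\theta)$ and $\theta$ the mixed term disappears, and the form becomes
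\[
\iint e^{c\tau}\big(m_1\phi_\tau^2+m_2\phi_\theta^2\big)\,d\varsigma\,d\tau ,
\]
where $m_1$ and $m_2$ are smooth, positive, symmetric functions on the sphere.

Consider the Sturm--Liouville problem $-\operatorname{div}_\Sf(m_2\nabla Y)=\Lambda m_1Y$ for symmetric $Y$. Its eigenvalues $0=\Lambda_0<\Lambda_1<\dots$ are simple, and the eigenfunction $Y_j$ has exactly $j$ zeros in $(0,\pi/2)$. Fix $\tau_0<\min h$ and expand $\phi=\sum_j\phi_j(\tau)Y_j$ for $\tau\le\tau_0$. The coefficients are bounded and solve $\phi_j''+c\phi_j'=\Lambda_j\phi_j$.

For $j=0$, the function $e^{c\tau}\phi_0'$ is constant, and it vanishes by \eqref{noflux} with $\chi=\chi(\tau)$. For $j\ge1$, the equation $X(X+c)=\Lambda_j$ has one negative root and one positive root $\beta_j$, which increases with $j$. By boundedness, $\phi_j$ is a multiple of $e^{\beta_j\tau}$.

Now $U$ itself solves the linear equation. It has the form $e^{\beta\tau}Y(\theta)$, where $Y$ has exactly one zero. Hence $Y$ is a multiple of $Y_1$, and $\beta_1=\beta$. After subtracting the first two terms of the expansion, the $L^2$ norm of the remainder on the slice $\{\tau=\text{const}\}$ is at most $Ce^{\beta_2\tau}$. Interior estimates on annuli, which are scale invariant, give the pointwise bound.
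\end{proof}

We now fix $b\in(\beta,p')$, and then $\varrho\in(0,1/2)$ such that
\begin{equation}\label{rho}
C_0\varrho^{\beta_2}\le\varrho^\beta/8,\qquad4\varrho^{b}\le\varrho^\beta .
\end{equation}
The next lemma is an improvement of flatness by compactness, in the spirit of \cite{Sa}.

\begin{lemma}\label{flat}
There is $\eps_0>0$ with the following property. If $0<\eps\le\eps_0$ and $v$ is a symmetric $p$-harmonic function in $B_1$ with $|v-U|\le\eps$, then there are constants with $|c_0|,|c_1|\le C_0$ such that
\[
|v-\eps c_0-(1+\eps c_1)U|\le\eps\varrho^\beta/4\qquad\text{in }B_\varrho .
\]
\end{lemma}

\begin{proof}
Suppose that this fails for some $v_k$ and $\eps_k\to0$. By the interior $C^{1,\gamma}$ estimates for $p$-harmonic functions, $v_k\to U$ in $C^1_{\rm loc}(B_1)$. The functions $\phi^k=(v_k-U)/\eps_k$ satisfy $|\phi^k|\le1$. They also satisfy the equation of Lemma \ref{linear} and \eqref{noflux}, with $\mathbb A(\nabla U)$ replaced by $\int_0^1\mathbb A((1-\tau)\nabla U+\tau\nabla v_k)\,d\tau$. These matrices converge to $\mathbb A(\nabla U)$ locally uniformly in $B_1\setminus\{0\}$.

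By the De Giorgi and Caccioppoli estimates, a subsequence of $\phi^k$ converges in $B_1\setminus\{0\}$, locally uniformly and weakly in $H^1_{\rm loc}$. Lemma \ref{linear} applies to the limit and provides $c_0$ and $c_1$. By \eqref{rho}, the desired inequality holds for $v_k$ on $\partial B_\varrho$ when $k$ is large. It extends to $B_\varrho$ by the comparison principle for $p$-harmonic functions, which is a contradiction.
\end{proof}

\subsection{The nonlocal solution}
The convergence of nonlocal solutions to local ones goes back to \cite{IN}. We need it in the following form.

\begin{lemma}\label{compact}
Let $s_k\to1$, and let $u_k$ be $(s_k,p)$-harmonic in a ball $B$, with $|u_k(x)|\le M(1+|x|)^b$ in $\Rn$. Then a subsequence converges locally uniformly in $B$ to a $p$-harmonic function.
\end{lemma}

\begin{proof}
Since $b(p-1)<p$, the integrals $\int|u_k|^{p-1}(1+|x|)^{-n-s_kp}$ are bounded for large $k$. Testing the equation as in \eqref{cacc}, we see that $(1-s_k)[u_k]^p_{W^{s_k,p}}$ is locally bounded in $B$. By \cite[Theorem 1.3]{B2}, local H\"older seminorms are controlled by these two quantities and by the local supremum, with constants that are stable as $s\to1$. So a subsequence converges locally uniformly to some $v$.

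Let a smooth $\varphi$ touch $v$ strictly from below at $x_0$, with $\nabla\varphi(x_0)\ne0$. Vertical translates of $\varphi$ touch $u_k$ from below at points $x_k\to x_0$, in balls of a fixed small radius $d$. Since $u_k$ is a viscosity solution,
\[
\int_0^d\rho^{-1-s_kp}\int_\Sf J(\delta_{\rho\omega}\varphi(x_k))\,d\omega\,d\rho\le C .
\]
By \cite[Theorem 2.3]{dTMO}, the inner integral equals $\rho^p(c\,\Delta_p\varphi(x_k)+O(\rho^\gamma))$ for some $c,\gamma>0$, uniformly in $k$. Multiplying by $1-s_k$ and passing to the limit, we get $\Delta_p\varphi(x_0)\le0$. The same argument applies from above. By \cite{JLM}, these tests imply that $v$ is $p$-harmonic.
\end{proof}

\begin{theorem}\label{thmce}
Let $n\ge3$ and $1<p<2$. There is $s_0\in(b/p',1)$ such that, for every $s\in(s_0,1)$, there is $u\in L^\infty(\Rn)$, continuous and $(s,p)$-harmonic in $B_1$, with
\[
\max\{\A_ru(0),\L_ru(0)\}\le-c\,r^{-(sp-b(p-1))}
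\]
for some $c>0$ and all small $r$. In particular, both quantities tend to $-\infty$.
\end{theorem}

\begin{proof}
By \eqref{sign}, we can fix $0<\eps\le\min\{\eps_0,1/(2C_0)\}$ and $c_*>0$ such that
\begin{equation}\label{pos}
\int_\Sf J\big(U(\rho\omega)-2\eps\big)\,d\omega\ge c_*\qquad\text{for all }\rho\in[\varrho,1].
\end{equation}
Let $U_0$ be the product of $U$ and a smooth radial cutoff equal to $1$ in $B_3$. Set
\[
M=2\varrho^{-\beta}\big(1+\sup|U_0|\big).
\]
Let $\mathcal S_s$ be the set of symmetric functions $u$, continuous and $(s,p)$-harmonic in $B_1$, such that
\[
|u-U|\le\eps\quad\text{in }B_1,\qquad|u(x)|\le M|x|^b\quad\text{for }|x|\ge1 .
\]

\emph{Step 1: for $s$ near $1$, $\mathcal S_s$ contains a bounded function.} Let $u^s$ minimize $[\,\cdot\,]_{W^{s,p}(\Rn)}$ among the functions equal to $U_0$ outside $B_2$. It is $(s,p)$-harmonic in $B_2$. It is symmetric by uniqueness, and $|u^s|\le\sup|U_0|$ by truncation.

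By Lemma \ref{compact}, any sequence $s\to1$ has a subsequence along which $u^s\to v$ locally uniformly in $B_2$, and hence in $L^p(\Rn)$, with $v=U_0$ outside $B_2$. The lower semicontinuity theorem of Ponce \cite{Po} and the formula of Bourgain, Brezis and Mironescu \cite{BBM} give, with the same constant $c>0$,
\[
c\int|\nabla v|^p\le\liminf(1-s)[u^s]^p_{W^{s,p}}\le\lim(1-s)[U_0]^p_{W^{s,p}}=c\int|\nabla U_0|^p .
\]
Since $U$ is the unique minimizer of the $p$-energy in $B_2$ for its boundary values, $v=U_0$. Thus $u^s\to U$ uniformly in $B_1$, and $u^s\in\mathcal S_s$ for $s$ near $1$.

\smallskip
\emph{Step 2: for $s$ near $1$, $\mathcal S_s$ is invariant under a rescaling.} By Lemma \ref{compact} and an argument by contradiction, the following holds for $s$ near $1$. For every $u\in\mathcal S_s$ there is a symmetric $p$-harmonic function $v$ in $B_1$ with $|v-U|\le\eps$ in $B_1$ and $|u-v|\le\eps\varrho^\beta/4$ in $B_\varrho$. Take $c_0$ and $c_1$ from Lemma \ref{flat}, and put
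\[
\tilde u(x)=\frac{u(\varrho x)-\eps c_0}{(1+\eps c_1)\varrho^\beta}.
\]
This function is symmetric and $(s,p)$-harmonic in $B_1$. The denominator is at least $\varrho^\beta/2$, so $|\tilde u-U|\le\eps$ in $B_1$. For $1\le|x|<1/\varrho$ we have $|\tilde u(x)|\le2\varrho^{-\beta}(\sup_{B_1}|U|+1)\le M$. For $|x|\ge1/\varrho$, \eqref{rho} gives
\[
|\tilde u(x)|\le2\varrho^{-\beta}\cdot2M(\varrho|x|)^b\le M|x|^b .
\]
Hence $\tilde u\in\mathcal S_s$.

\smallskip
\emph{Step 3: conclusion.} Fix $s>b/p'$ so close to $1$ that Steps 1 and 2 apply, and let $u=u^s$. Iterating Step 2, we obtain $u_k\in\mathcal S_s$ and numbers $\mu_k\ge(\varrho^\beta/2)^k\ge\varrho^{bk}$ such that
\[
u(\varrho^kx)-u(0)=\mu_k\big(u_k(x)-u_k(0)\big)\ge\mu_k\big(U(x)-2\eps\big)\qquad\text{for }x\in B_1 .
\]
Given $\rho\in(0,1)$, choose $k$ with $\varrho^{k+1}\le\rho<\varrho^k$. Then \eqref{pos} gives
\[
\int_\Sf J\big(u(\rho\omega)-u(0)\big)\,d\omega\ge c_*\mu_k^{p-1}\ge c_*\rho^{b(p-1)} .
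\]
Since $w\ge1$ and $u$ is bounded, for $r<1/2$ both $\A_ru(0)$ and $\L_ru(0)$ are at most
\[
C-c_*\int_r^1\rho^{b(p-1)-sp-1}\,d\rho .
\]
As $b(p-1)<sp$, the theorem follows.
\end{proof}

\appendix
\section{A useful inequality}\label{app}

We prove a nonlinear version of Whitney's inequality for approximation by affine functions. No equation is involved. The function $P$ and the set $\Pi(B)$ are those of Section \ref{sec2}.

\begin{proposition}\label{poinc}
Let $p>1$, $B=B_1$, and let $u:B\to\R$ be measurable. There is an affine function $\ell$ such that
\[
\int_B\psi_{|\nabla\ell|}(u-\ell)^2\,dx\le C(n,p)\,I,\qquad I:=\int_{\Pi(B)}P\,dx\,dy\,dz .
\]
\end{proposition}

\begin{proof}
Write $\Pi=\Pi(B)$. If $x\in B$ and $y,z\in B_{1/2}(-x/2)$, then $(x,y,z)\in\Pi$. Removing thin slabs and small sets from this product of balls, we find $d_0,\eps_1>0$, depending only on $n$, with $\eps_1<|B|/4$ and with the following property. For every $x\in B$, every unit vector $e$ and every set $Z$ with $|Z|\le\eps_1$, the pairs $(y,z)$ such that
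\begin{equation}\label{good}
(x,y,z)\in\Pi,\qquad|y\cdot e|,\ |z\cdot e|\ge d_0,\qquad x+y,\ x+z,\ x+y+z\notin Z
\end{equation}
form a set of measure at least $|B_{1/2}|^2/2$.

\smallskip
\emph{Step 1: the linear inequality.} For $g\in L^2(B)$ we have
\begin{equation}\label{whit}
\min_{\ell\text{ affine}}\|g-\ell\|_{L^2(B)}\le C\|\delta_y\delta_zg\|_{L^2(\Pi)} .
\end{equation}
Indeed, expanding the square, $\|\delta_y\delta_zg\|^2_{L^2(\Pi)}=\langle(a+T)g,g\rangle$. Here $a$ is a bounded function with $a\ge4|B_{1/2}|^2$, and $T$ is an integral operator with a bounded symmetric kernel. So $a+T$ is a nonnegative Fredholm operator, and it is coercive on the orthogonal complement of its kernel. By mollification, this kernel consists of the affine functions.

\smallskip
\emph{Step 2: the choice of $\ell$.} Let $\mu\ge0$ be the least number such that $|\{|u-\ell|>\mu\}|\le\eps_1$ for some affine $\ell$. The minimum is attained: a minimizing sequence of affine functions is uniformly bounded on sets of measure at least $|B|/2$, so it has a convergent subsequence, and Fatou's lemma applies. Fix a minimizer $\ell$. Write $v=u-\ell$ and $\nabla\ell=me$, with $m\geq0$ and $|e|=1$. Set $Q=\delta_y\delta_zu(x)=\delta_y\delta_zv(x)$.

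Suppose that, for some $d>0$, we have $|y\cdot e|,|z\cdot e|\ge d$, and $d|v|\le|Q|$ at the four vertices. Then $|\delta_yu|+|Q|$ and $|\delta_zu|+|Q|$ are both comparable to $m+|Q|$, with constants depending on $d$. By \eqref{elem},
\begin{equation}\label{lower}
P(x,y,z)\ge c(d)\,\psi_m(Q)^2 .
\end{equation}

\smallskip
\emph{Step 3: large values.} Let $Y=\{|v|>6\mu\}$ and $Z=\{|v|>\mu\}$. If $x\in Y$ and \eqref{good} holds, then $|Q|\ge|v(x)|/2\ge3\mu$, so \eqref{lower} applies. Integrating, we get
\begin{equation}\label{large}
\int_Y\psi_m(v)^2\le CI .
\end{equation}

\smallskip
\emph{Step 4: small values.} It remains to show that $\psi_m(\mu)^2\le CI$. Suppose that $\mu>0$ and $I\le\tau\psi_m(\mu)^2$. By \eqref{large}, $|Y|\le C\tau$. Let $\bar v=v1_{B\setminus Y}$ and $d\in(0,1)$. We divide the triples in $\Pi$ with $|\delta_y\delta_z\bar v|>6d\mu$ into three classes.
\begin{itemize}
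\item Those with a vertex in $Y$ have measure at most $C\tau$.
\item Those with $\min\{|y\cdot e|,|z\cdot e|\}<d$ have measure at most $Cd$.
\item The others satisfy $P\ge c(d)\psi_m(\mu)^2$ by \eqref{lower}, so they have measure at most $C(d)\tau$.
\end{itemize}
Since $|\bar v|\le6\mu$, it follows that $\|\delta_y\delta_z\bar v\|^2_{L^2(\Pi)}\le\mu^2(Cd+C(d)\tau)$. By \eqref{whit} and Chebyshev's inequality, there is an affine $\ell'$ with
\[
|\{|v-\ell'|>\mu/2\}|\le Cd+C(d)\tau .
\]
If $d$ and then $\tau$ are small, depending only on $n$ and $p$, the right side is at most $\eps_1$. This contradicts the minimality of $\mu$.
\end{proof}

\end{document}
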